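# Anisotropic deformation of the q-state clock model: Loss of the tricritical point at large q

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Potts–clock model interpolates between the $q$-state Potts model ($\alpha=0$) and the clock model ($\alpha=1$) on the square lattice. For $q=6$, Polackova and Gendiar found numerically that the latent heat vanishes at a tricritical point, where the first-order line splits into two Berezinskii–Kosterlitz–Thouless (BKT) lines. They predicted the same diagram for every $q>6$. We derive the phase diagram rigorously for all sufficiently large $q$ and disprove this prediction. The massless phase opens at $\alpha$ of order $1/\ln q$, where the latent heat tends to $2$. For even $q$ it opens at $\alpha\sim2J_*/\ln q$, with $J_*$ the critical coupling of the XY model. The first-order line continues up to $\alpha=1-O(q^{-2})$. Along this continuation, $q$ ferromagnetic states coexist with a state whose correlations lie between two power laws.

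## 1. Introduction

A planar ferromagnet with many spin states can lose its order in one step or in two. The Potts model with $q\ge5$ has a single first-order transition [1, 2]. The clock model instead passes through a massless phase, as Fröhlich and Spencer proved for large $q$ [3] (see also [4]).

Polackova and Gendiar [5] joined the two interactions in the Potts–clock (PC) model. For $q=6$, their corner-transfer-matrix calculation shows the latent heat closing at $\alpha_c\approx0.214$, $T_c\approx0.834$, where two BKT lines emerge. They expected a qualitatively similar diagram for all finite $q>6$. The model has since been studied by real-space renormalization [6], and a related clock model with vacancies by simulation [7]. The branching point of general $\mathbb Z_6$ models has a field-theoretic description [8]. These treatments are not rigorous. First-order transitions have been proved for XY models with a narrow potential well [9], but those models have no magnetized phase.

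We show that for large $q$ the ferromagnet jumps directly into the massless phase, so the three lines do not meet at a continuous transition. We know of no earlier proof of such a jump in a planar clock-type model. Our theorem covers all $q$ above a constant that we do not compute. It neither confirms nor contradicts the numerical values for $q=6$.

The energy jump follows from chessboard estimates, as in [1, 9]. The main difficulty is to prove that the high-temperature state is unmagnetized. It is massless, and at coexistence it contains ordered droplets whose cost is proportional only to their perimeter. We replace each droplet by its boundary, dominate the boundaries by independent bonds, and absorb those bonds into a height model.

Section 2 defines the model and states the theorem. Section 3 sets up the method. Section 4 contains the proofs, and Sec. 5 discusses what remains open.

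## 2. Spin model

Each site of $\mathbb Z^2$ carries a spin $\sigma_x\in\mathbb Z_q$ with angle $\theta_x=2\pi\sigma_x/q$. For a bond $e$, let $\nabla_e$ denote the difference across it, and let $\delta_e$ be the indicator that this difference is zero. The Hamiltonian of [5] is
$$
\mathscr H=-\sum_e\big[(1-\alpha)\,\delta_e+\alpha\cos\nabla_e\theta\big],\qquad 0\le\alpha\le1 .
$$
We use the reduced couplings and an effective number of states,
$$
J=\frac{\alpha}{T},\qquad K=\frac{1-\alpha}{T},\qquad Q=\frac{q}{\sqrt{1+J}} .
$$

Let $\langle\cdot\rangle^{\rm f}$ be the thermodynamic limit with free boundary conditions, and $\langle\cdot\rangle^{\rm w}$ the limit with boundary spins fixed to $0$. Put
$$
M=\langle\cos\theta_0\rangle^{\rm w},\qquad G(x)=\langle\cos(\theta_0-\theta_x)\rangle^{\rm f},
$$
$$
T_1(\alpha)=\sup\{T:M>0\},\qquad T_2(\alpha)=\inf\{T:G\text{ decays exponentially}\}.
$$
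The massless phase is the interval $T_1<T<T_2$. The latent heat is $\lambda=U^{\rm f}(T_1)-U^{\rm w}(T_1)$, where $U$ is the energy per site. We write $J_*$ for the critical coupling of the square-lattice XY model. Unless stated otherwise, $c$, $C$ and the constants in $O(\cdot)$ are absolute.

**Theorem.** *There are constants $C_0$ and $q_0$ such that the following holds for $q\ge q_0$.*

*(a) For $0\le\alpha\le1-C_0q^{-2}$, the transition at $T_1$ is of first order. With $Q$ evaluated at $T_1$,*
$$
\frac{1-\alpha}{T_1}=\frac12\ln Q+O(1),\qquad M(T_1)\ge1-CQ^{-1/4}\ge\frac12,
$$
$$
2(1-\alpha)(1-CQ^{-1/4})\le\lambda\le2(1-\alpha)+CT_1 .
$$

*(b) For these $\alpha$, all $T\ge T_1$ and all $x\ne0$,*
$$
G(x)\le C|x|^{-c/(1+J)} .
$$
*If moreover $T\le\alpha/J_*$, then $G(x)\ge1/(8|x|)$.*

*(c) Fix $0<s<2J_*$ and let $q$ be large enough, depending on $s$. Then*
$$
T_1<\alpha/J_*\le T_2\qquad\text{for }\ \frac{2J_*+s}{\ln q}\le\alpha\le1 .
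$$
*On the other hand, $T_1=T_2$ for $\alpha\le1/(3\ln q)$. For even $q$, this equality holds for all $\alpha\le(2J_*-s)/\ln q$.*

**Table I.** The transitions for large even $q$.

| Interval | Phases on heating | Transition at $T_1$ |
|---|---|---|
| $0\le\alpha\le(2J_*-s)/\ln q$ | ferromagnetic, paramagnetic | first order |
| $(2J_*+s)/\ln q\le\alpha\le1-C_0q^{-2}$ | ferromagnetic, massless, paramagnetic | first order |
| $1-C_0q^{-2}<\alpha\le1$ | ferromagnetic, massless, paramagnetic | not determined |

## 3. Frozen-bond method

Call a function *positive definite* if it is a nonnegative mixture of cosines of linear forms. For angles, the forms must have integer coefficients. Products of such functions are positive definite, and so is $\delta_e$. We use four known results.

**(I) Ginibre's inequality** [10]. If minus the Hamiltonian of a $\mathbb Z_q$ or XY system is positive definite, then positive definite functions have nonnegative means and covariances. Their means therefore increase when we add or strengthen couplings, force two spins to agree, or fix spins to $0$. The covariance inequality also holds for a centered Gaussian weight on any lattice [11].

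**(II) Chessboard estimate** [12]. Consider a measure on the torus of even side $N$ that is reflection positive in lines of sites. The probability of given patterns on distinct plaquettes is at most the product of their weights. The weight of a pattern is the $N^2$-th root of the probability that its reflections fill the torus.

**(III) XY model** [13]. The two-point function $G_{\rm XY}$ decays exponentially for $J<J_*$, and $G_{\rm XY}(x)\ge1/(8|x|)$ for $J\ge J_*$. By the Lieb–Rivasseau inequality [14], the magnetization at $z$ in a box $B$ with aligned boundary spins is at most $\sum_{y\in\partial B}G_{\rm XY}(y-z)$.

**(IV) Discrete Gaussian model** [15, Theorem 1.1], refining [3]. There are $a,t_0>0$ with the following property. Give integer heights on a torus, with $h_0=0$, the weight $\prod_e e^{-2a(\nabla_eh)^2}$. Along a sequence of growing tori,
$$
\lim\,\langle\cos th_x\rangle\le C|x|^{-ct^2}\qquad(|t|\le t_0).
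$$

Now put $u(k)=e^{J[\cos(2\pi k/q)-1]}$ and $v=e^K-1$. Up to a constant, the Boltzmann weight of a bond is $u(\nabla_e\sigma)(1+v\delta_e)$. Expanding the second factor gives
$$
\mathcal Z=\sum_\omega v^{|\omega|}Z(\omega),\qquad Z(\omega)=\sum_\sigma\prod_eu(\nabla_e\sigma)\prod_{e\in\omega}\delta_e .
$$
We call the bonds of $\omega$ *frozen* and write $\phi$ for their law. Given $\omega$, the spins form a clock model with those bonds contracted. Its expectation is denoted $\langle\cdot\rangle_\omega$.

For $|k|\le q/2$ we have $e^{-2\pi^2Jk^2/q^2}\le u(k)\le e^{-8Jk^2/q^2}$. Hence, for $Q\ge1$,
$$
cQ\le\sum_{k\in\mathbb Z_q}u(k)\le\sum_{k\in\mathbb Z_q}\sqrt{u(k)}\le CQ. \tag{1}
$$
Let $r\in[0,1]$ be the mean of $\cos\nabla_e\theta$ on an isolated clock bond. Since $u\ln(1/u)\le\sqrt u$,
$$
J(1-r)=\frac{\sum u\ln(1/u)}{\sum u}\le C. \tag{2}
$$

Given the other bonds, the odds that $e$ is frozen are $v\langle\delta_e\rangle_{\omega\setminus e}$. By (I), these odds increase with $\omega$ and under every operation listed there. Holley's criterion then shows that $\phi$ satisfies the FKG inequality and increases with $v$. It also shows that, given the bonds outside a box $\Lambda$, the law inside lies between $\phi^{\rm f}_\Lambda$ and $\phi^{\rm w}_\Lambda$.

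These facts and the convexity of $\ln\mathcal Z$ in $\ln v$ have the same consequences as in the random-cluster model [16, Ch. 4]:

- The limits $\phi^{\rm f}\preceq\phi^{\rm w}$ exist and are translation invariant and mixing.
- On local events, $\phi^{\rm f}$ is left-continuous in $v$ and $\phi^{\rm w}$ is right-continuous.
- At fixed $J$, the two limits coincide for all but countably many $v$. The torus measures then converge to the same limit.

We denote the densities of frozen bonds by $\rho^{\rm f}$ and $\rho^{\rm w}$. For every finite set $\pi$ of bonds,
$$
\phi(\pi\subset\omega)=\Big(\frac v{1+v}\Big)^{|\pi|}\Big\langle\prod_{e\in\pi}\delta_e\Big\rangle. \tag{3}
$$

**Lemma.** *If $G(x)\to0$ at $(J,K)$, then $M=0$ at $(J',K')$ whenever $J'\le J$ and $K'<K$.*

*Proof.* Choose $K''\in(K',K)$ such that $\phi^{\rm f}=\phi^{\rm w}$ at $(J,K'')$. Let $\pi$ be a path from $0$ to $x$. The product in (3) is a positive combination of cosines, one of which is $\cos(\theta_0-\theta_x)$. The free mean of each cosine is at most its fixed-boundary mean, and the sums agree. Therefore each term agrees.

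It follows that $\langle\cos(\theta_0-\theta_x)\rangle^{\rm w}\to0$ at $(J,K'')$. The average of $e^{i\theta_x}$ over large boxes then tends to zero in mean square, so $M=0$ there. Monotonicity completes the proof. ∎

## 4. Results

### 4.1 First-order line

A plaquette is *full* if its four bonds are frozen, *empty* if none is, and *mixed* otherwise. Put $\varepsilon=C_1Q^{-1/4}$, with $C_1$ a sufficiently large constant.

**Proposition 1.** *Let $Q$ be sufficiently large. For all $K>0$, both $\phi=\phi^{\rm f}$ and $\phi=\phi^{\rm w}$ satisfy*
$$
\phi(k\text{ given plaquettes are mixed})\le\varepsilon^k. \tag{4}
$$
*There is $K_c(J)=\frac12\ln Q+O(1)$ such that*

- *$\rho^{\rm f}\le C\varepsilon$ for $K\le K_c$, and $\rho^{\rm f}\ge1-C\varepsilon$ for $K>K_c$;*
- *$\rho^{\rm w}\ge1-C\varepsilon$ and $M\ge1-C\varepsilon$ for $K\ge K_c$.*

*Proof.* The joint law of spins and bonds on the torus is reflection positive. Indeed, given the variables on the reflection lines, the two halves are independent and have mirror-image laws.

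Restricting all spins to $\lceil Q\rceil$ consecutive values gives $Z(\emptyset)\ge(cQ)^{N^2}$. The fully frozen term gives $\mathcal Z\ge v^{2N^2}$. Taking a geometric mean, we obtain
$$
\mathcal Z\ge v^{jN^2/2}(cQ)^{(4-j)N^2/4},\qquad 0\le j\le4 .
$$
If $\omega$ has $k(\omega)$ clusters, keep the factors $u$ on a spanning tree of the contracted graph and bound the others by $1$. By (1), $Z(\omega)\le q(CQ)^{k(\omega)}$.

Reflecting a pattern with $j$ frozen bonds produces a configuration with $jN^2/2$ frozen bonds. For $j=1,2,3$ it has at most $N^2/2+N$, $N^2/4+N$ and $1$ clusters, respectively. As $N\to\infty$, each of the 14 mixed patterns therefore has weight at most $CQ^{-1/4}$. The same estimates bound the weights of the full and empty patterns. Thus (II) gives (4), together with
$$
\phi(\text{full})\le Cv^2/Q,\qquad \phi(\text{empty})\le CQ/v^2, \tag{5}
$$
whenever $\phi^{\rm f}=\phi^{\rm w}$. One-sided continuity extends these bounds to both measures at every $v$.

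A full and an empty plaquette cannot share a bond. They must be separated by a circuit or an infinite chain of mixed plaquettes, with diagonal steps allowed. By (4) and the Peierls count, this has probability at most $C\varepsilon$, uniformly in their distance. Mixing yields
$$
\phi(\text{full})\,\phi(\text{empty})\le C\varepsilon .
$$
Since $\phi(\text{full})+\phi(\text{empty})\ge1-\varepsilon$, one of the two probabilities is at least $1-C\varepsilon$. Each density is therefore within $C\varepsilon$ of $0$ or $1$.

Define $v_c=\sup\{v:\rho^{\rm f}<1/2\}$ and $K_c=\ln(1+v_c)$. By (5), $cQ\le v_c^2\le CQ$. The claims about densities follow from monotonicity and one-sided continuity.

For $K\ge K_c$, with $\phi^{\rm w}$-probability at least $1-C\varepsilon$, a given plaquette at the origin is full and no mixed circuit surrounds it. The origin then lies in an infinite frozen cluster. In a finite box, $\langle\cos\theta_0\rangle_\omega$ is nonnegative, and equals $1$ if $\omega$ joins the origin to the boundary. Hence $M\ge1-C\varepsilon$. ∎

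### 4.2 Ordered droplets

Let $\eta$ contain each bond of the torus $\mathbb T_N$ independently with probability $p$, and let $\mathbb E_p$ be its expectation. Write $F=\cos(\theta_0-\theta_x)$.

**Proposition 2.** *For every $p\in(0,1)$ there is $Q(p)$ such that, if $Q\ge Q(p)$ and $K\le K_c(J)$, then for all $x$*
$$
G(x)\le\liminf_{N\to\infty}\mathbb E_p\langle F\rangle_{\mathbb T_N,\eta}.
$$

*Proof.* By monotonicity, take $K=K_c$. We work in a free box $\Lambda$ containing $0$ and $x$.

*Step 1: geometry.* A *shape* is a connected set $D\subset\Lambda$ of at least two sites whose complement in $\mathbb Z^2$ is connected. Its boundary bonds $\partial D$ are dual to a simple circuit, of length $n=|\partial D|$. List their endpoints in $D$ in cyclic order as $x_1,\dots,x_n$, with repetitions. Consecutive endpoints lie on a common plaquette and are joined within $D$ by at most two bonds.

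A *droplet* is a frozen cluster of at least two sites, together with the finite components of its complement. Droplets are shapes, and any two are nested or disjoint. If $D$ is a droplet, both of the following events occur:

- $A_D$: the sites $x_1,\dots,x_n$ are connected by frozen bonds inside $D$;
- $B_D$: no bond of $\partial D$ is frozen.

*Step 2: a conditional Peierls bound.* We claim that for every configuration $\xi$ of the bonds not meeting $D$,
$$
\phi^{\rm f}_\Lambda(A_D\mid B_D,\xi)\le\kappa^n,\qquad\kappa=C\varepsilon^{1/16}. \tag{6}
$$
Add any clock bonds of $\partial D$ missing from $\Lambda$, and fix all spins outside $D$ to $0$. This increases the probability of $A_D$. The resulting bond law $\phi_D^+$ is the free law $\phi_D^{\rm f}$ reweighted by
$$
\Big\langle\prod_{i=1}^nu(\sigma_{x_i})\Big\rangle_{D,\omega}.
$$

Insert these factors one at a time. The first has mean $q^{-1}\sum u$, independently of $\omega$. Once factor $i-1$ is present, $x_i$ is joined to a fixed spin by at most three clock bonds. By (I), $\langle\cos\theta_{x_i}\rangle\ge r^3$ in the measure built so far. Jensen's inequality and (2) then give
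$$
1\ge\langle u(\sigma_{x_i})\rangle\ge e^{-J(1-r^3)}\ge c .
$$
Consequently $\phi^+_D(A_D)\le C^n\phi^{\rm f}_D(A_D)$.

Comparison of boundary conditions gives $\phi_D^{\rm f}(A_D)\le\phi^{\rm f}(A_D\mid B_D)$. By FKG and Proposition 1, $\phi^{\rm f}(B_D)\ge2^{-n}$. On $A_D\cap B_D$, each $x_i$ meets both a frozen and an unfrozen bond, so one of its four plaquettes is mixed. There are at most $4^n$ ways to choose these plaquettes, and each choice contains at least $n/16$ distinct ones. By (4), $\phi^{\rm f}(A_D\cap B_D)\le4^n\varepsilon^{n/16}$. This proves (6).

*Step 3: independent droplets.* Examine the shapes in order of nonincreasing volume, revealing whether each is a droplet. On $B_D$, a cluster inside $D$ produces a droplet contained in $D$, which cannot be an earlier shape. Hence, on $B_D$, all earlier answers are determined by $\xi$.

By (6), the conditional probability that $D$ is a droplet is at most $\kappa^{|\partial D|}$, whatever the earlier answers were. The droplets can therefore be coupled to lie in a family $\mathcal D$ that contains each shape independently with probability $\kappa^{|\partial D|}$.

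*Step 4: removing the interiors.* Let $S(D)$ consist of the short paths joining consecutive $x_i$. For each of $0$ and $x$ that lies in $D$, add a horizontal path in $D$ from that site to some $x_i$. Such a path has at most $n/2$ bonds. Thus $S(D)$ is connected and $|S(D)|\le3n$.

Freezing all bonds inside the maximal droplets increases $\langle F\rangle_\omega$. Freezing only their sets $S(D)$ gives exactly the same increased value. Indeed, once $S(D)$ is contracted, the rest of $D$ is attached to the graph at that single vertex and contains neither $0$ nor $x$. By rotation symmetry, summing over its spins contributes a constant. Therefore
$$
\langle F\rangle^{\rm f}_\Lambda\le\mathbb E\langle F\rangle_{\Lambda,W},\qquad W=R\cup\bigcup_{D\in\mathcal D}S(D),
$$
where we have added an independent Bernoulli set $R$ of density $p/2$.

*Step 5: independent bonds.* Domination of such unions by Bernoulli percolation is studied in general by Spinka [17]. Here a direct argument suffices. Fix a bond $e$, a set $A$ of other bonds, and a shape $D$ with $e\in S(D)$. The event
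$$
\mathcal E=\{(W\cup S(D))\setminus e=A\}
$$
is independent of whether $D\in\mathcal D$ and of $R\cap S(D)$. Thus
$$
\mathbb P(D\in\mathcal D,\ W\setminus e=A)=\kappa^n\,\mathbb P(\mathcal E),\qquad
\mathbb P(W\setminus e=A)\ge(p/2)^{3n}\,\mathbb P(\mathcal E).
$$
At most $n3^n$ circuits of length $n$ surround $e$. For large $Q$ it follows that
$$
\mathbb P(e\in W\mid W\setminus e)\le\frac p2+\sum_{n\ge4}n\Big(\frac{24\kappa}{p^3}\Big)^n\le p .
$$
So $W$ is dominated by $\eta$. Embedding $\Lambda$ in a torus increases the correlation again. Finally, let $\Lambda\uparrow\mathbb Z^2$. ∎

### 4.3 Decay of correlations

The comparison of clock and height models goes back to [4]. Delocalization of heights in the presence of Bernoulli disorder was obtained in [18] through Wells' inequality. We use a comparison based on positive definiteness, which gives a decay exponent uniform in $q$.

**Proposition 3.** *If $Q$ is sufficiently large and $K\le K_c(J)$, then $G(x)\le C|x|^{-c/(1+J)}$. Moreover, $M=0$ for $K<K_c(J)$.*

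*Proof.* With $a$ from (IV), put
$$
g_0(k)=e^{-ak^2},\qquad \Sigma=\sum_{k\in\mathbb Z}g_0(k),\qquad b=\min_\varphi\sum_{k\in\mathbb Z}g_0(k)\cos k\varphi .
$$
Poisson summation shows that $b>0$. We apply Proposition 2 with the absolute constant $p=b/\Sigma$.

Let $\ell=\lfloor\gamma Q\rfloor$, where $\gamma$ is a small constant, and let $g(k)=g_0(k)/u(\ell k)$. For $\gamma$ small enough,
$$
\sum_k|g(k)-g_0(k)|\le\sum_ke^{-ak^2}\big(e^{2\pi^2\gamma^2k^2}-1\big)\le b .
$$
So $g$ has a nonnegative Fourier transform and is positive definite on $\mathbb Z$. Put $t=2\pi\ell/q$. Taking $2\pi\gamma\le t_0$ and $Q\ge1/\gamma$, we have $\pi\gamma/\sqrt{1+J}\le t\le t_0$.

For fixed $\eta$, define
$$
\Phi(h)=\mathbf 1_{h_0=0}\prod_eg(\nabla_eh)\prod_{e\in\eta}\mathbf 1_{\nabla_eh=0},\qquad
\Gamma(\sigma)=\sum_{h:\ \ell h\equiv\sigma\ (\mathrm{mod}\ q)}\Phi(h).
$$
The function $\Phi$ is summable and positive definite. The Fourier coefficients of $\Gamma$ are values of the Fourier transform of $\Phi$, so $\Gamma$ is positive definite too. By (I),
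$$
\langle F\rangle_\eta\le\frac{\langle F\Gamma\rangle_\eta}{\langle\Gamma\rangle_\eta}=\mu_\eta(f),\qquad f=\cos th_x. \tag{7}
$$
Here $\mu_\eta$ is the height model with bond weight $g(k)u(\ell k)=g_0(k)$ and with $\nabla_eh=0$ on $\eta$.

We now remove the disorder one bond at a time. Let $\mu$ be any height model with weight $g_0$ or $g_0^2$ on each bond and with some gradients constrained to vanish. It is a centered lattice Gaussian, so (I) applies. Write $g_e=g_0(\nabla_eh)$, and let $\delta_e$ now indicate that $\nabla_eh=0$.

By the definition of $b$, the function $g_e-b\delta_e$ is positive definite. Its covariance with $f$ is therefore nonnegative, which gives
$$
\frac{\mu(fg_e)}{\mu(g_e)}\ge\mu(f)+\frac{b\,\mu(\delta_e)}{\mu(g_e)}\big[\mu(f\mid\delta_e=1)-\mu(f)\big].
$$
The bracket is nonnegative by (I). The law of $\nabla_eh$ has a nonnegative Fourier transform, so it is largest at zero. Hence $\mu(g_e)\le\Sigma\,\mu(\delta_e)$, and
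$$
(1-p)\,\mu(f)+p\,\mu(f\mid\delta_e=1)\le\frac{\mu(fg_e)}{\mu(g_e)} .
$$

Thus freezing a bond with probability $p$ raises the mean of $f$ by no more than an extra factor $g_0$ does. Applying this to each bond in turn bounds $\mathbb E_p\mu_\eta(f)$ by the mean of $f$ with weight $g_0^2$ everywhere. That is the model in (IV). Proposition 2 and (7) now give $G(x)\le C|x|^{-ct^2}$, as required. The statement about $M$ follows from the Lemma. ∎

**Proposition 4.** *Let $J_0=1/4$, or let $J_0<J_*$ and restrict $q$ to even values. For $q$ large enough, depending on $J_0$, the function $G$ decays exponentially whenever $J\le J_0$ and $K\le K_c(J)$.*

*Proof.* Constants in this proof may depend on $J_0$. By Proposition 2 and (I), it suffices to bound $\mathbb E_p\langle F\rangle_\eta$ at coupling $J_0$, with $p$ as small as we wish.

Put $X_z=|\cos\theta_z|$ and $Y_z=|\sin\theta_z|$. Given the cosines, the signs of the sines form an Ising ferromagnet with couplings $J_0Y_zY_{z'}$, taken infinite on $\eta$. A vanishing component is given a dummy sign. Let $\zeta\supset\eta$ be the Fortuin–Kasteleyn configuration of this Ising model. Rotation symmetry gives
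$$
\langle F\rangle_\eta=2\langle\sin\theta_0\sin\theta_x\rangle_\eta\le2\,\mathbb P(0\leftrightarrow x\text{ in }\zeta\mid\eta).
$$
The set $\zeta$ is dominated by Bernoulli percolation of density $p+1-e^{-2J_0}$. For $J_0=1/4$ and small $p$, this density is below $1/2$, which proves the first case.

For even $q$ we use the monotonicity idea of Chayes [19]. Given $Y$, the signs of the cosines now form a second, independent Ising ferromagnet, with couplings $J_0X_zX_{z'}$.

Take a box $B$ of radius $2L$ containing no bond of $\eta$. Condition on $\eta$, on $Y$ outside the interior of $B$, and on $\zeta$ on the bonds not meeting that interior. Relative to a product measure, the remaining $Y_z$ have density proportional to $Z_{\sin}Z_{\cos}$. Here $Z_{\sin}$ is the Ising partition function in $B$, with boundary sites identified according to their outside connections. The partition function $Z_{\cos}$ is taken on the whole torus. Denoting the Ising signs by $\tau$, we have
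$$
\frac{\partial\ln(Z_{\sin}Z_{\cos})}{\partial Y_z}
=J_0\sum_{z'\sim z}\Big[Y_{z'}\langle\tau_z\tau_{z'}\rangle_{\sin}-\frac{Y_z}{X_z}X_{z'}\langle\tau_z\tau_{z'}\rangle_{\cos}\Big].
$$
By the Griffiths inequalities, this increases with all the other $Y$ variables and with the boundary identifications. Holley's criterion shows that $Y$ is dominated by its law in the box with boundary vectors $(\cos\theta,\sin\theta)=(0,1)$. The same then holds for $\zeta$, which increases with the couplings and identifications.

In that box, $\langle\sin\theta_z\rangle=\mathbb E[Y_z\mathbf 1_{z\leftrightarrow\partial B}]$. For any $y>0$, therefore,
$$
\mathbb P(z\leftrightarrow\partial B)\le\mathbb P(Y_z\le y)+\langle\sin\theta_z\rangle/y .
$$
As $q\to\infty$ at fixed $L$, the right side converges to its XY value. For $z$ in the concentric box of radius $L$, this value is at most $Cy+Ce^{-cL}/y$, by the bounded single-spin density and (III). Take $y=e^{-cL/2}$ and sum over $z$. The conditional probability that $\zeta$ joins the inner box to $\partial B$ is then at most $CL^2e^{-cL/2}$ for large $q$.

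Call a box centered on $L\mathbb Z^2$ *bad* if it has such a crossing or contains a bond of $\eta$. Any $k$ disjoint boxes are all bad with probability at most $[CL^2(e^{-cL/2}+p)]^k$. The bracket can be made arbitrarily small by choosing $L$, then $p$, then $q$. A connection from $0$ to a distant $x$ produces a chain of at least $c|x|/L$ bad boxes, a fixed fraction of which are disjoint. Summing over chains gives exponential decay, uniformly in large $N$. ∎

### 4.4 Phase diagram

*Proof of the Theorem.* Fix $Q_0$ so large that Propositions 1 and 3 hold for $Q\ge Q_0$, with $C\varepsilon\le1/4$ and $K_c\ge1$. In this range, $M>0$ exactly when $K\ge K_c(J)$. Put $\bar J=q^2/(2Q_0^2)$. For large $q$, every $J\le\bar J$ has $Q>Q_0$, and $K_c(\bar J)$ is bounded by a constant.

(a) Let $0<\alpha\le1-C_0q^{-2}$. At $T=\alpha/\bar J$ we have $K\ge C_0/(2Q_0^2)$, which exceeds $K_c(\bar J)$ if $C_0$ is large. Hence $J\le\bar J$ for all $T\ge T_1$. This is trivially true for $\alpha=0$ as well.

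Just below $T_1$ we have $M\ge3/4$, and above $T_1$ we have $\rho^{\rm f}\le1/4$. The magnetization is a decreasing limit of continuous finite-volume functions of $T$, while $\rho^{\rm f}$ is an increasing limit. Both inequalities therefore hold at $T_1$ itself. Together they force $K=K_c(J)$ there, and Proposition 1 gives the estimates of $T_1$ and $M$.

The latent heat is
$$
\lambda=2(1-\alpha)\big[\langle\delta_e\rangle^{\rm w}-\langle\delta_e\rangle^{\rm f}\big]
+2\alpha\big[\langle\cos\nabla_e\theta\rangle^{\rm w}-\langle\cos\nabla_e\theta\rangle^{\rm f}\big].
$$
By (3) and Proposition 1, the first bracket lies in $[1-C\varepsilon,1]$. By (I), the second lies in $[0,1-r]$. Since $\alpha(1-r)\le CT_1$ by (2), part (a) follows.

(b) The upper bound is Proposition 3. The clock model is obtained from the XY model by adding an infinitely strong positive field $\cos q\theta_x$ at each site. Thus $G\ge G_{\rm XY}$ by (I), and (III) gives the lower bound. This also shows that $T_2\ge\alpha/J_*$ for every $\alpha$.

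(c) For fixed $J$ we have $K_c(J)=\frac12\ln q+O(1)$. Suppose that $\alpha\ge(2J_*+s)/\ln q$. At the temperature where $J=J_*+s/4$,
$$
K\le\frac{J_*+s/4}{2J_*+s}\ln q<K_c(J)
$$
for large $q$. So $M=0$ there, and $T_1<\alpha/J_*\le T_2$.

In the two remaining ranges, take $J_0=1/4$ and $J_0=J_*-s/4$, respectively. For $\alpha>0$, the temperature at which $J=J_0$ has $K=J_0(1-\alpha)/\alpha>K_c(J_0)$ for large $q$. Hence $J\le J_0$ at $T_1$, as is also true for $\alpha=0$. Proposition 4 gives $T_2\le T_1$, and the Lemma gives $T_1\le T_2$. ∎

### 4.5 Absence of the tricritical point

Let $\alpha_c$ be any boundary point between the sets $\{T_1=T_2\}$ and $\{T_1<T_2\}$. By (c), such a point exists and is of order $1/\ln q$. For even $q$, $\alpha_c\ln q\to2J_*$. Part (a) then gives, as $q\to\infty$,
$$
T_1(\alpha_c)\sim\frac{2}{\ln q},\qquad \lambda(\alpha_c)\to2,\qquad M\big(T_1(\alpha_c)\big)\to1 .
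$$
The diagram proposed in [5] requires $\lambda(\alpha_c)=0$, so it fails for every sufficiently large $q$.

For any fixed $0<\alpha<1$, the coupling $J$ at $T_1$ is of order $\ln q$. Hence
$$
T_1=\frac{2(1-\alpha)}{\ln q-\frac12\ln\ln q+O(1)},\qquad\lambda\to2(1-\alpha).
$$
At this temperature the $q$ rotated copies of $\langle\cdot\rangle^{\rm w}$, each almost fully magnetized, coexist with a free state satisfying
$$
\frac1{8|x|}\le G(x)\le C|x|^{-c/(1+J)} .
$$

## 5. Conclusions

For large $q$, the first-order line of the PC model continues past the point where the massless phase opens. The paramagnetic boundary $T_2$ ends on it at a point of nonzero latent heat. A Potts admixture as small as $C_0/q^2$ already makes the lower transition of the clock model discontinuous.

We have not determined the order of the transition at $T_2$ when $T_2>T_1$, or at $T_1$ when $1-\alpha<C_0q^{-2}$. The smallest $q$ at which the tricritical point is lost also remains open.

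Field theory gives a heuristic guide to the last question. The $\mathbb Z_6$ branching point is usually identified with the Fateev–Zamolodchikov point [8]. For general $q$, the thermal operators of that theory have dimensions $2j(j+1)/(q+2)$ [20]. Two of them are relevant at $q=6$, so tuning $\alpha$ and $T$ can suffice to reach the point. A third is relevant for $q\ge11$, which suggests that the six-state diagram is lost at quite moderate $q$.

## References

1. R. Kotecký and S. B. Shlosman, Commun. Math. Phys. **83**, 493 (1982).
2. H. Duminil-Copin, M. Gagnebin, M. Harel, I. Manolescu and V. Tassion, Ann. Sci. Éc. Norm. Supér. **54**, 1363 (2021).
3. J. Fröhlich and T. Spencer, Commun. Math. Phys. **81**, 527 (1981).
4. S. Elitzur, R. B. Pearson and J. Shigemitsu, Phys. Rev. D **19**, 3698 (1979).
5. M. Polackova and A. Gendiar, arXiv:2207.09132.
6. E. C. Artun and A. N. Berker, arXiv:2309.05543.
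7. A. Rogé, P. Holdsworth and A. Poncet, arXiv:2609.13110.
8. P. Dorey, P. Provero, R. Tateo and S. Vinti, arXiv:hep-th/9810202.
9. A. C. D. van Enter and S. B. Shlosman, Phys. Rev. Lett. **89**, 285702 (2002).
10. J. Ginibre, Commun. Math. Phys. **16**, 310 (1970).
11. O. Regev and N. Stephens-Davidowitz, SIAM J. Discrete Math. **31**, 749 (2017).
12. J. Fröhlich, R. Israel, E. H. Lieb and B. Simon, Commun. Math. Phys. **62**, 1 (1978).
13. D. van Engelenburg and M. Lis, arXiv:2110.09465, Theorem 1.
14. E. H. Lieb, Commun. Math. Phys. **77**, 127 (1980); V. Rivasseau, ibid. **77**, 145 (1980).
15. J. Park, arXiv:2211.14367.
16. G. Grimmett, *The Random-Cluster Model* (Springer, 2006).
17. Y. Spinka, arXiv:2506.04797.
18. P. Dario, D. van Engelenburg and C. Garban, arXiv:2604.24743.
19. L. Chayes, Commun. Math. Phys. **197**, 623 (1998).
20. A. B. Zamolodchikov and V. A. Fateev, Sov. Phys. JETP **62**, 215 (1985).
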